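\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BBB}{\mathcal B}
\newcommand{\CCC}{\mathcal C}
\newcommand{\DDD}{\mathcal D}
\newcommand{\OG}{\mathrm O}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Defining relations of an automorphism group]
{Defining relations of the automorphism group of the supersingular $K3$ surface with Artin invariant $1$ in characteristic $3$}
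\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit finite presentation of the automorphism group of the Fermat quartic surface in characteristic $3$. This group needs exactly three generators and has exactly ten conjugacy classes of maximal finite subgroups. For the supersingular $K3$ surface with Artin invariant $1$ in characteristic $p$, the number of generators needed tends to infinity with $p$.
\end{abstract}

\maketitle

\section{Introduction}

Generators of the automorphism group are known for a growing list of $K3$ surfaces, but the relations among them have been found much less often. In this paper we determine defining relations in the case of the supersingular $K3$ surface with Artin invariant $1$ in characteristic $3$. We start from the work of Kond\=o and Shimada~\cite{KS}. Beyond the results quoted from there, no machine computation is needed.

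\medskip

A $K3$ surface with Picard number $22$ over an algebraically closed field $k$ of characteristic $p>0$ is called \emph{supersingular}. It has \emph{Artin invariant $1$} if the discriminant group of its N\'eron--Severi lattice is $(\Z/p\Z)^2$, and this condition determines the surface~\cite{O1,RS}. For $p=3$ it is the Fermat quartic surface $X\subset\P^3$. Let $S$ be the N\'eron--Severi lattice of $X$, let $h\in S$ be the hyperplane class, and put
$$
G:=\Aut(X,h)=\PGU_4(\F_9),\qquad |G|=13{,}063{,}680 .
$$
The main theorem of~\cite{KS} states that $\Aut(X)$ is generated by $G$ and two involutions $g_1,g_2$.

\medskip

The relations become short in the orthogonal model of $G$. Give $\F_3^6$ the form $x\cdot y=\sum x_jy_j$, and let $Q\subset\P^5(\F_3)$ be the set of the $112$ points with $x\cdot x=0$. Let $\hG$ be the group of similitudes of $\F_3^6$ modulo $\pm1$. A similitude is \emph{proper} if its determinant equals its multiplier, which is $\pm1$. To $x\in Q$ we attach the line in $\P^3$ with Pl\"ucker coordinates
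$$
(p_{01},p_{02},p_{03})=(x_1+ix_2,\ x_3+ix_4,\ x_5+ix_6),\qquad
(p_{23},p_{31},p_{12})=(p_{01}^3,p_{02}^3,p_{03}^3),
$$
where $i=\sqrt{-1}\in\F_9$. The following is a form of the classical Klein correspondence.

\begin{proposition}\label{prop:klein}
This rule is a bijection from $Q$ to the set of lines on $X$, and two distinct lines meet exactly when their points are orthogonal. It identifies $\hG$ with the stabilizer of $h$ in $\OG(S)$, and the subgroup of proper similitudes with $G$.
\end{proposition}

Write a vector as $(u\,|\,v)$ with $u,v\in\F_3^3$, and put $\bar u:=(u_1+u_2+u_3)\,(1,1,1)$. We use the involutions
\begin{align*}
\theta&:(u\,|\,v)\mapsto(v-u-\bar u-\bar v\;|\;u+v-\bar u+\bar v),\\
\eta&:(u\,|\,v)\mapsto(u+\bar v\;|\;\bar u-v)
\end{align*}
of $\hG$, and the following sign changes and permutations of coordinates:
\begin{gather*}
\delta:=\operatorname{diag}(-1,1,1,1,1,1),\qquad \eps:=\operatorname{diag}(-1,-1,1,1,1,1),\qquad \iota:=(12),\\
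\xi:=(12)(34),\qquad \omega:=(123)(456),\qquad \kappa:=(14)(23),\qquad \kappa':=(14)(56).
\end{gather*}
The pair (multiplier, determinant) is $(-1,1)$ for $\theta$, it is $(1,-1)$ for $\eta,\delta,\iota$, and it is $(1,1)$ for the other five elements. So these five lie in $G$, and so does the product of any two of $\theta,\eta,\delta,\iota$. Let $\Omega\subset Q$ consist of $(1,1,1,1,1,1)$ and the six points obtained from it by changing one sign. Its stabilizer $G_2$ in $G$ is the alternating group $\mathfrak A_7$.

We can now state the main theorem.

\begin{theorem}\label{thm:main}
The group $\Aut(X)$ is generated by $G$ and two elements $\gamma_1,\gamma_2$. The multiplication table of $G$ and the following relations form a complete set of defining relations:
\begin{gather}
\gamma_1^2=1,\qquad \gamma_1\omega\gamma_1=\omega,\qquad \gamma_1\eps\gamma_1=\theta\eps\theta,\qquad \gamma_1\kappa\gamma_1=\theta\kappa'\theta,\label{eq:R1}\\
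\gamma_2^2=1,\qquad \gamma_2\tau\gamma_2=\iota\tau\iota\quad(\tau\in G_2),\label{eq:R2}\\
\begin{gathered}
(\gamma_1\cdot\theta\delta)^4=1,\qquad (\gamma_1\cdot\theta\xi\theta\cdot\gamma_1\cdot\xi)^3=1,\qquad (\gamma_1\cdot\theta\iota\cdot\gamma_2)^4=1,\\
(\gamma_2\cdot\iota\eta\cdot\gamma_1\cdot\theta\eta\cdot\gamma_1\cdot\theta\eta)^2=1 .
\end{gathered}\label{eq:R3}
\end{gather}
\end{theorem}

The involution $\gamma_i$ lies in the double coset $Gg_iG$; its action on $S$ is given in Section~\ref{sec:gamma}. The relations \eqref{eq:R1} and \eqref{eq:R2} alone define an amalgam
$$
\Phi=\bigl(\PSL_3(\F_4)\rtimes\Z/2\Z\bigr)\;*_{\PSL_3(\F_4)}\;\PGU_4(\F_9)\;*_{\mathfrak A_7}\;\mathfrak S_7 .
$$
Thus $\Aut(X)$ is the quotient of $\Phi$ by four relations. Neither the number of extra generators nor the number of extra relations can be lowered.

\begin{theorem}\label{thm:sharp}
{\rm(1)} The kernel of $\Phi\to\Aut(X)$ is not the normal closure of three elements.

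{\rm(2)} The quotient of $\Aut(X)$ by the normal closure of $G$ is dihedral of order $8$. In particular, $G$ and one further element never generate $\Aut(X)$.

{\rm(3)} The abelianization of $\Aut(X)$ is $\Z/4\Z\times(\Z/2\Z)^2$, and the least number of generators of $\Aut(X)$ is $3$.
\end{theorem}

We prove these theorems by letting $\Aut(X)$ act on a contractible cell complex of dimension $4$ with finite stabilizers and ten orbits of cells. The same action gives the following.

\begin{theorem}\label{thm:finite}
The group $\Aut(X)$ has exactly ten conjugacy classes of maximal finite subgroups. Their orders are
$$
13063680,\ \ 40320,\ \ 5040,\ \ 3840,\ \ 2304,\ \ 2304,\ \ 576,\ \ 336,\ \ 240,\ \ 96 .
$$
The virtual cohomological dimension of $\Aut(X)$ is $4$, its orbifold Euler characteristic is $-53621/13063680$, and its nonzero Betti numbers are $b_0=1$ and $b_2=3$.
\end{theorem}

One may ask whether, in every characteristic, the automorphism group is generated by a finite subgroup and a bounded number of further elements. The answer is no.

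\begin{theorem}\label{thm:p}
Let $X_p$ be the supersingular $K3$ surface with Artin invariant $1$ in characteristic $p\ge5$. Then $\Aut(X_p)$ surjects onto $(\Z/2\Z)^{g(p)}$, where $g(p)\ge(p-13)/12$ is the genus of the modular curve of level $\Gamma_0(p)$. Hence the number of elements that must be added to a finite subgroup to generate $\Aut(X_p)$ tends to infinity with $p$.
\end{theorem}

For $p\ge5$ we obtain only this lower bound, and no presentation.

\medskip

Vinberg~\cite{V1} described the automorphism groups of two complex $K3$ surfaces as abstract groups. The use of Leech roots for such questions goes back to Borcherds~\cite{B1} and Kond\=o~\cite{Ko}, and the counterpart of~\cite{KS} in characteristic $2$ is due to Dolgachev and Kond\=o~\cite{DK}. Borcherds~\cite{B2}, Brink and Howlett~\cite{BH} and Allcock~\cite{Al} developed a general theory of normalizers of parabolic subgroups of Coxeter groups. Our complex is a geometric version of their constructions, and the upper bound $4$ for the virtual cohomological dimension is a case of a bound in~\cite{B2}. Shimada~\cite{S1} derived defining relations from faces of codimension $2$ for an Enriques surface. For the complex Fermat quartic, generators were recently found by Keum, Oguiso and Yu~\cite{KOY}.

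Configurations of lines on $X$ were studied in~\cite{KK,S2}, but to our knowledge defining relations of $\Aut(X)$ have not been given before. The finite symplectic groups acting on $X$ were classified by Ohashi and Sch\"utt~\cite{OS} and by Wang and Zheng~\cite{WZ}. Friesen~\cite{Fr} determined the extensions of the three maximal ones. These have orders $13063680$, $2304$ and $2304$, in agreement with Theorem~\ref{thm:finite}.

\medskip

What makes the relations accessible by hand is the passage to an overgroup of $\Aut(X)$ of index $2$. There one generator becomes a reflection, and the other is determined by a linear involution of $\F_2^4$.

\medskip

Section~\ref{sec:leech} collects the results we quote. In Section~\ref{sec:lines} we carry out the calculations with lines, and in Section~\ref{sec:complex} we construct the complex and classify its cells. The involutions $\gamma_1,\gamma_2$ are constructed in Section~\ref{sec:gamma}. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Section~\ref{sec:proof}, Theorem~\ref{thm:finite} in Section~\ref{sec:finite}, and Theorem~\ref{thm:p} in Section~\ref{sec:p}.

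\section{Leech roots}\label{sec:leech}

\subsection{Notation and Conway theory}

Groups act from the right. A \emph{root} is a lattice vector of square $-2$. For a hyperbolic lattice $M$, the group of isometries preserving the positive cone is denoted by $\OG^+(M)$, and the subgroup generated by the reflections in roots by $W(M)$.

Let $L$ be the even unimodular lattice of signature $(1,25)$. A \emph{Conway chamber} is a Weyl chamber of $W(L)$ in the positive cone. By Conway's theorem~\cite[Chapter 27]{CS}, the simple roots of a Conway chamber $\CCC$ are the roots $r$ with $(r,w)=1$, where $w$ is the Weyl vector of $\CCC$. They are called \emph{Leech roots}. They are indexed by the points $\lambda$ of the Leech lattice, and $\Aut(\CCC)$ is the group of affine isometries of that lattice. In the usual integral coordinates, in which minimal vectors have $|\lambda|^2=32$, we have
\begin{equation}\label{eq:leech}
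(r_\lambda,r_\mu)=|\lambda-\mu|^2/16-2 .
\end{equation}
The faces of $\CCC$ in the positive cone correspond to the sets of Leech roots that form a Dynkin diagram of finite type~\cite{V2}.

\subsection{The chamber of Kond\=o and Shimada}

Let $\AAA\subset S\otimes\R$ be the ample cone, and let $\Gamma$ be its stabilizer in $\OG^+(S)$. Then $\OG^+(S)=W(S)\rtimes\Gamma$. We use the following results from \cite[Sections 3--6 and Proposition 8.1]{KS}.

\begin{enumerate}
\item[(K1)] The classes of the $112$ lines generate $S$, and their sum is $28h$. The homomorphism $\Aut(X)\to\Gamma$ is injective.

\item[(K2)] We have $S=J^\perp\subset L$, where $J=\{\alpha_1,\dots,\alpha_4\}$ is a set of Leech roots of type $2A_2$ for the Conway chamber $\CCC$ with Weyl vector $w=h-\sum\alpha_j$. The roots of $L$ cut the positive cone of $S$ into \emph{chambers}. One of them is $\DDD:=\CCC\cap(S\otimes\R)$, and $h$ is an interior point of $\DDD$.

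\item[(K3)] The walls of $\DDD$ are defined by those projections $v\in S^\vee$ of Leech roots that satisfy $v^2<0$. These vectors form three $G$-orbits $W_{112}$, $W_{648}$, $W_{5184}$ of the indicated sizes, on which $((v,h),v^2)$ is $(1,-2)$, $(2,-4/3)$, $(3,-2/3)$. The first orbit consists of the lines. The projection of $h$ to a wall is an interior point of the corresponding facet.

\item[(K4)] The stabilizers of $\DDD$ and of $h$ in $\OG^+(S)$ coincide, and contain $G$ with index $2$. The group $\Aut(X)$ is transitive on the chambers in the nef cone.

\item[(K5)] There are $v_1\in W_{648}$ and $v_2\in W_{5184}$ with $v_i^{g_i}=-v_i$, $h^{g_1}=h+3v_1$ and $h^{g_2}=h+9v_2$.
\end{enumerate}

By (K5), $g_i$ fixes the projection of $h$ to $v_i^\perp$. Hence it interchanges $\DDD$ with its neighbor across $v_i^\perp$.

Let $T$ be the lattice spanned by $J$, and let $\alpha_j^\vee$ be the dual basis. The lattice $L$ identifies $S^\vee/S$ with $T^\vee/T$, which is an anisotropic plane over $\F_3$. The symmetry group $\Aut(J)$ of the diagram has order $8$ and maps isomorphically onto the orthogonal group of this plane. So we may identify $\OG^+(S)$ with the stabilizer of the set $J$ in $\OG^+(L)$. Let
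$$
\chi:\OG^+(S)\to\{\pm1\}
$$
be the determinant of the action on $S^\vee/S$. It factors through $\Aut(J)$. Its kernel in $\Aut(J)$ is cyclic of order $4$ and acts simply transitively on $J$.

\begin{lemma}\label{lem:walls}
Let $v\in S^\vee$.

{\rm(1)} If $(v,h)=2$ and $v^2=-4/3$, then $r_v:=v+\alpha_j^\vee$ is a Leech root for some $j$. Hence $v\in W_{648}$, and $J\cup\{r_v\}$ has type $A_3+A_2$.

{\rm(2)} If $(v,h)=3$ and $v^2=-2/3$, then $r_v:=v+\alpha_j^\vee+\alpha_l^\vee$ is a Leech root for some $\alpha_j,\alpha_l$ in different components of $J$. Hence $v\in W_{5184}$, and $J\cup\{r_v\}$ has type $A_5$.
\end{lemma}

\begin{proof}
The nonzero classes of $T^\vee/T$ are represented by the four vectors $\alpha_j^\vee$, of square $-2/3$, and the four vectors $\alpha_j^\vee+\alpha_l^\vee$, of square $-4/3$. As $L$ is even, $v$ is glued to a class of the first kind in (1), and of the second kind in (2). In both cases $r_v^2=-2$ and $(r_v,w)=1$.
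\end{proof}

\begin{lemma}\label{lem:chi}
For $v\in W_{5184}$, the reflection $x\mapsto x+3(x,v)v$ lies in $\Gamma$ and has $\chi=-1$. We have $\Aut(X)=\Gamma\cap\ker\chi$.
\end{lemma}

\begin{proof}
The reflection preserves $S$ because $3v\in S$. No root is proportional to $v$, so the reflection fixes an ample point of $\DDD\cap v^\perp$ and lies in $\Gamma$. It acts on $S^\vee/S$ as the reflection in the class of $v$, so $\chi=-1$.

By Ogus~\cite[Section 3]{O1}, the kernel of $S\otimes k\to H^2_{\rm dR}(X)$ is an isotropic line in $(3S^\vee/3S)\otimes k$. Every automorphism of $X$ preserves this line, and therefore has $\chi=1$. Finally, $[\Gamma:\Aut(X)]=2$ by (K4).
\end{proof}

\section{The lines on $X$}\label{sec:lines}

\begin{proof}[Proof of Proposition~\ref{prop:klein}]
In the given coordinates, the Pl\"ucker form $p_{01}p_{23}+p_{02}p_{31}+p_{03}p_{12}$ equals $x\cdot x$. So we obtain $112$ distinct lines with the stated incidence. Each of them is its own orthogonal complement for the standard Hermitian form on $\F_9^4$, and so it lies on $X$. By (K1), $\hG$ acts faithfully on $S$ and fixes $h$. Since $|\hG|=|\OG_6^-(\F_3)|=2|G|$, it is the whole stabilizer of $h$ by (K4). The exterior square of a $4\times4$ matrix is a similitude whose determinant is the cube of its multiplier. Hence $G$ is the subgroup of proper similitudes.
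\end{proof}

From now on we do not distinguish between a point of $Q$, its line, and the class of that line. For $I\subset\{1,\dots,6\}$, let $[I]\in Q$ be the point with entries $-1$ on $I$ and $1$ elsewhere; it does not change if $I$ is replaced by its complement. For a triple $B$, let $B_0\in Q$ be the characteristic vector of $B$, and for $j\in B$ let $B_j$ be obtained from $B_0$ by changing the $j$th sign. These are all the points of $Q$. We put
\begin{gather*}
\BBB:=\{456,\ 156,\ 246,\ 345,\ 124,\ 125,\ 134,\ 136,\ 235,\ 236\},\\
V:=\{\,[I] : |I|\text{ even}\,\},\qquad
\Sigma:=V\cup\{\,B_j : B\in\BBB,\ j\in B\cup\{0\}\,\}.
\end{gather*}
Then $|\Sigma|=16+40=56$. This set is Segre's hemisystem~\cite{Seg}, also known as Hill's cap~\cite{Hi}. We regard it as a graph in which orthogonal points are adjacent. Define
$$
b:=\frac1{12}\Bigl(\sum_{\ell\in\Sigma}\ell-8h\Bigr),\qquad
c:=\frac13\Bigl(4h-\sum_{\ell\in\Omega}\ell\Bigr).
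$$

\begin{lemma}\label{lem:bc}
We have $b\in W_{648}$ and $c\in W_{5184}$. The number $(b,\ell)$ is $0$ on $\Sigma$ and $1$ on the other lines. The number $(c,\ell)$ is $2$ on $\Omega$, it is $0$ on the points $[jl]$ and on $B_0$ for every triple $B$, and it is $1$ on the other lines.
\end{lemma}

\begin{proof}
The $30$ lines that meet a given line $\ell$ come from the ten totally isotropic planes of $\F_3^6$ through $\ell$. Such a plane has four points, of weight $3$ or $6$, and each coordinate vanishes on one or on all of them. So there are two possibilities. Either the supports are the four triples in a set of size $4$, or there are two points with complementary supports and two points $[I]$, $[I']$ with $|I|\not\equiv|I'|\bmod 2$. The set $\BBB$ contains exactly one of any two complementary triples, and exactly two triples in any set of size $4$. Hence every such plane has exactly two points in $\Sigma$.

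It follows that $\ell$ has intersection number $10-2=8$ with the sum of the lines of $\Sigma$ if $\ell\in\Sigma$, and $20$ otherwise. This gives the values of $b$. The values of $c$ follow by counting the points of $\Omega$ orthogonal to $\ell$. Thus $b,c\in S^\vee$, and we obtain $(b,h)=2$, $b^2=-4/3$, $(c,h)=3$ and $c^2=-2/3$. Now apply Lemma~\ref{lem:walls}.
\end{proof}

Let $\hG_1$ and $\hG_2$ be the stabilizers in $\hG$ of $b$ and $c$, or equivalently of $\Sigma$ and $\Omega$. Put $G_i:=\hG_i\cap G$. By (K3), we have $|\hG_1|=2|G_1|=40320$ and $|\hG_2|=2|G_2|=5040$. Represent $\Omega$ by $-(1,\dots,1)$ and the six vectors with one entry $-1$. These vectors span $\F_3^6$, have sum zero, and have equal mutual products. Hence $\hG_2=\mathfrak S_7$ and $G_2=\mathfrak A_7$.

\medskip

Next we construct an automorphism of the graph $\Sigma$. The set $V$ contains no edge, and it is a vector space of dimension $4$ over $\F_2$ under symmetric difference. For any triple $B$, the neighbors of $B_0$ in $V$ form the plane
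$$
V_B:=\{[\emptyset]\}\cup\{\,[jl] : j,l\notin B\,\},
$$
and those of $B_j$ form the coset $[B\setminus j]+V_B$. So $\Sigma\setminus V$ is identified with the set of cosets of the ten planes $V_B$ with $B\in\BBB$. Two points of $\Sigma\setminus V$ are adjacent exactly when their supports share precisely two coordinates and their relative signs there are opposite. This says that the two cosets are disjoint and not parallel. Therefore a linear automorphism of $V$ that permutes the ten planes extends to an automorphism of $\Sigma$. Moreover, two automorphisms of $\Sigma$ that agree on $V$ are equal.

Let $\sigma$ be the linear map sending the basis $[12],[13],[15],[16]$ to $[12],[13],[35],[26]$. It fixes $[\emptyset],[12],[13],[23]$, and interchanges
\begin{equation}\label{eq:sigma}
\begin{gathered}
{[15]}\leftrightarrow[35],\qquad [16]\leftrightarrow[26],\qquad [24]\leftrightarrow[34],\\
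{[14]}\leftrightarrow[56],\qquad [25]\leftrightarrow[46],\qquad [36]\leftrightarrow[45].
\end{gathered}
\end{equation}
It preserves $V_B$ for $B=456,156,246,345$, and permutes the other planes by $124\leftrightarrow236$, $125\leftrightarrow136$, $134\leftrightarrow235$. So $\sigma$ extends to an involution of $\Sigma$.

The group $\mathfrak S_3=\gen{\omega,(12)(45)}$ preserves $\Sigma$ and $\Omega$, and it commutes with $\sigma$, $\theta$ and $\eta$. It has $14$ orbits on $\Sigma$. Table~\ref{table:lines} is obtained by applying the definitions to one point of each orbit. It shows in particular that $\theta\in\hG_1$.

\begin{table}[ht]
$$
\begin{array}{c|c|ccc|cc}
\ell&\text{orbit size}&\ell^\sigma&\ell^\theta&\ell^\eta&(b,\ell^\eta)&(c,\ell^\eta)\\ \hline
{[\emptyset]}&1&[\emptyset]&456_0&[456]&1&1\\
{[23]}&3&[23]&156_0&[23]&0&0\\
{[56]}&3&[14]&[14]&456_4&0&1\\
{[14]}&3&[56]&[56]&234_0&1&0\\
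{[15]}&6&[35]&236_3&235_0&0&0\\
456_0&1&456_0&[\emptyset]&456_0&0&0\\
456_4&3&456_4&156_1&[56]&0&0\\
156_0&3&156_0&[23]&234_4&1&1\\
156_1&3&156_1&456_4&[234]&1&1\\
156_5&6&156_6&125_0&145_5&1&1\\
124_0&6&236_0&246_4&[34]&0&0\\
124_1&6&236_3&[35]&234_3&1&1\\
124_2&6&236_6&136_6&134_3&0&1\\
124_4&6&236_2&235_3&356_0&1&0
\end{array}
$$
\caption{The maps $\sigma$, $\theta$ and $\eta$ on $\Sigma$}\label{table:lines}
\end{table}

\begin{lemma}\label{lem:sigma}
The involution $\sigma$ is not induced by an element of $\hG$. As a permutation of $\Sigma$, it commutes with $\omega$, $\eps$ and $\theta$, and satisfies $\sigma\kappa\sigma=\kappa'$.
\end{lemma}

\begin{proof}
The set of neighbors of $123_0$ in $V$ is mapped by $\sigma$ to $\{[\emptyset],[14],[25],[36]\}$. This is not the set of neighbors in $V$ of any point of $Q$, which proves the first assertion.

The elements $\omega,\eps,\kappa,\kappa'$ preserve $\Sigma$, and it suffices to check the identities on $V$. The element $\eps$ is the translation by the $\sigma$-invariant vector $[12]$. The linear maps $\sigma\kappa\sigma$ and $\kappa'$ both send $[12],[13],[15],[16]$ to $[24],[34],[46],[45]$. Both $\sigma\theta$ and $\theta\sigma$ send the first five points of Table~\ref{table:lines} to $456_0$, $156_0$, $[56]$, $[14]$, $124_1$.
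\end{proof}

\begin{lemma}\label{lem:products}
{\rm(1)} For $v=b^\delta,b^\xi,c$, the function $\ell\mapsto(v,\ell)$ on $\Sigma$ is $\sigma$-invariant.

{\rm(2)} We have $(c^\eta,\ell^\sigma)=(b^\eta,\ell)$ for all $\ell\in\Sigma$.

{\rm(3)} The products of $b$ with $b^\delta$, $b^\xi$, $c$, $b^\eta$, $c^\eta$ are $0$, $2/3$, $2/3$, $1$, $1/3$.
\end{lemma}

\begin{proof}
For $b^\delta$, the function is the characteristic function of $V$. Since $\BBB\cap\BBB^\xi=\{125,136,246,345\}$, for $b^\xi$ it is the characteristic function of the $24$ points supported on the other six triples. For $c$, it is $2$ on $[\emptyset]$, it is $1$ on the $30$ cosets not containing $[\emptyset]$, and it is $0$ elsewhere. This proves (1).

The involution $\sigma$ interchanges the orbits of $[56]$ and $[14]$, interchanges those of $124_2$ and $124_4$, and preserves the other orbits. So (2) follows from the last two columns of Table~\ref{table:lines}.

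For the five vectors $v$ in (3), the sum $\sum_{\ell\in\Sigma}(v,\ell)$ is $16$, $24$, $32$, $28$, $28$. By the definition of $b$, this sum equals $12(b,v)+8(h,v)$.
\end{proof}

\section{A contractible complex}\label{sec:complex}

\subsection{Diagrams of Leech roots}

An \emph{embedding} of a Dynkin diagram $K$ is a map from its nodes to the Leech roots of $\CCC$ that preserves inner products.

\begin{table}[ht]
$$
\begin{array}{c|c|r|r|r}
K&\dim&|P_K|&|N_K|&|P_K||N_K|/2\\ \hline
2A_2&0&3265920&8&13063680\\
A_3+A_2&1&20160&4&40320\\
A_5&1&2520&4&5040\\
2A_3&2&960&8&3840\\
D_4+A_2&2&192&24&2304\\
D_6&2&60&8&240\\
A_6&2&168&4&336\\
D_4+A_3&3&48&24&576\\
D_7&3&12&16&96\\
2D_4&4&16&288&2304
\end{array}
$$
\caption{The ten types of cells}\label{table:cells}
\end{table}

\begin{proposition}\label{prop:diagrams}
For each $K$ in Table~\ref{table:cells}, the group $\Aut(\CCC)$ is transitive on the embeddings of $K$, and the stabilizer $P_K$ of an embedding has the order shown. For $K=A_3+A_2$, we have $P_K\cong\PSL_3(\F_4)$, and the Leech roots orthogonal to $K$ form the Gewirtz graph.
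\end{proposition}

\begin{proof}
Let $J'$ be a set of Leech roots of type $2A_2$. Its span has anisotropic discriminant form, and so it is primitive in $L$. An even lattice of signature $(1,21)$ with discriminant group $(\Z/p\Z)^2$, $p$ odd, is unique~\cite[Section 1]{RS}. Hence $J'^\perp\cong S$. Since every isometry of $T^\vee/T$ lifts to $T$, some element of $\OG^+(L)$ carries $J'^\perp$ to $S$. By (K4), $\OG^+(S)$ is transitive on chambers, so we can arrange that the face of $\CCC$ defined by $J'$ goes to $\DDD$. Composing with an element of $W(T)$, we can also arrange that $\CCC$ goes to $\CCC$. Thus $J'$ is equivalent to $J$ under $\Aut(\CCC)$.

The stabilizer of the set $J$ in $\Aut(\CCC)$ is $\hG$. The vectors $b$, $h-b$, $b^\delta$, $h-b^\delta$ lie in $W_{648}$ by Lemma~\ref{lem:walls}, and have distinct classes in $S^\vee/S$ because $(b,b^\delta)=0$. Hence $G$ is transitive on $J$. As $\chi=-1$ on $\hG\setminus G$, the map $\hG\to\Aut(J)$ is onto. The element $\theta$ fixes $r_b$, and $\iota$ fixes $r_c$, and both act nontrivially on $J$. So $\theta$ reverses the component $A_2$ of $J\cup\{r_b\}$, and $\iota$ reverses $J\cup\{r_c\}$. Together with (K3), this proves transitivity and gives $|P_K|$ for the first three diagrams.

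Each of the other seven diagrams contains $A_3+A_2$. We may place this subdiagram at the points
$$
a_0=0,\quad a_1=(5,1,1;1^{21}),\quad a_2=(1,5,1;1^{21}),\quad a_3=(4,4,0;0^{21}),\quad a_4=(1,1,-3;1^{21})
$$
of the Leech lattice. By \eqref{eq:leech}, the edges are $a_0a_1$, $a_0a_2$ and $a_3a_4$. These points are fixed by $M_{21}=\PSL_3(\F_4)$, which has order $20160$ and is therefore their whole stabilizer. The last $21$ coordinates are the points of $\P^2(\F_4)$, whose lines come from the octads containing the first three coordinates.

Let $\lambda$ be a further node, and let $m$ be the sum of its coordinates. Its Euclidean products with $a_1,\dots,a_4$ are $m+4\lambda_1$, $m+4\lambda_2$, $4\lambda_1+4\lambda_2$ and $m-4\lambda_3$. So \eqref{eq:leech} gives the three middle columns below.
$$
\begin{array}{c|ccc|l}
\text{joined to}&|\lambda|^2&m&(\lambda_1,\lambda_2,\lambda_3)&\text{solutions}\\ \hline
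\text{none}&32&16&(2,2,0)&56\text{ octads}\\
a_2,a_3&32&16&(2,0,0)&120\text{ octads}\\
a_0,a_3&48&24&(2,2,0)&336\text{ dodecads}\\
a_3&32&20&(1,1,1)&21\text{ points}\\
a_0&48&20&(3,3,-1)&105\text{ flags}
\end{array}
$$
In the first three rows the entries are even and $\sum\lambda_j(\lambda_j-2)=0$, so $\lambda$ is twice the characteristic vector of a Golay codeword. In the last two rows, the remaining $21$ entries are odd and their squares sum to $29$, so one is $\pm3$ and the others are $\pm1$. The signs are forced by the value of $m$ and by the fact that the entries congruent to $3$ modulo $4$ form a codeword. In the fourth row we get $-3$ at a point $y$ and $1$ elsewhere. In the fifth row we get $3$ at a point $x$, $-1$ on the rest of a line $l$ through $x$, and $1$ elsewhere.

Two octads of the first row are joined when they share only the first two coordinates. This is the standard construction of the Gewirtz graph~\cite{BrH}. The group $M_{21}$ is transitive on the solutions in each row~\cite[Chapters 10 and 11]{CS}. This settles $A_6$, $D_6$, $2A_3$ and $D_4+A_2$.

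By \eqref{eq:leech}, the roots of a flag $(x,l)$ and of a point $y$ have product $0$ if $y\in l\setminus x$, product $1$ if $y\notin l$, and product $2$ if $y=x$. The roots of distinct points are orthogonal. So the extensions to $D_4+A_3$, $D_7$ and $2D_4$ are given by a flag together with, respectively, a point of $l\setminus x$, a point off $l$, and an ordered pair of distinct points of $l\setminus x$. There are $420$, $1680$ and $1260$ of these, and $\PSL_3(\F_4)$ is transitive on each kind.
\end{proof}

In particular, $\Sigma$ is the Gewirtz graph. An element of $G_1$ fixes a node of $J$ and has $\chi=1$, so it fixes every node. Hence $G_1\cong\PSL_3(\F_4)$.

\subsection{Strata of the ample cone}

A \emph{stratum} is a relatively open face, of any codimension, of a chamber. Since $\AAA$ is bounded by hyperplanes orthogonal to roots, it is a union of strata. From now on we consider only strata contained in $\AAA$.

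For a stratum $F$, the union of the strata whose closures contain $F$ is an open convex subset of $\AAA$. By McCord's theorems~\cite[Theorems 2 and 6]{Mc}, the order complex of the poset of strata is therefore weakly homotopy equivalent to $\AAA$, and so it is contractible. The strata whose closures contain $F$ correspond to the faces of a finite central hyperplane arrangement in the normal space of $F$, and hence to the faces of a zonotope $Z_F$ of dimension $\operatorname{codim}F$. Thus the order complex is the barycentric subdivision of a contractible regular cell complex $\Delta$ with cells $Z_F$. The group $\Gamma$ acts on $\Delta$. The vertices of $\Delta$ are the chambers in the nef cone, and the edges at $\DDD$ correspond to $W_{648}\cup W_{5184}$.

The roots of $L$ orthogonal to $F$ form a finite root system $R_F\supset J$ of rank $4+\operatorname{codim}F$. Its Dynkin diagram $K$ is the \emph{type} of $F$ and of $Z_F$. Let $N_K$ be the stabilizer of the set $J$ in $\Aut(R_F)$.

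\begin{proposition}\label{prop:cells}
The types of the cells of $\Delta$ are the ten diagrams of Table~\ref{table:cells}. The group $\Aut(X)$ is transitive on the cells of each type $K$. The stabilizer of such a cell in $\Gamma$ is an extension of $N_K$ by the normal subgroup $P_K$, and its stabilizer in $\Aut(X)$ has order $|P_K||N_K|/2$.
\end{proposition}

\begin{proof}
Since $F\subset\AAA$, no root of $R_F$ is orthogonal to $J$. So each irreducible component of $R_F$ contains one or both components of $J$. In $A_n$ and $D_n$, the roots orthogonal to $A_2$ form $A_{n-3}$ and $D_{n-3}$, and the roots orthogonal to $2A_2$ form $A_{n-6}$ and $D_{n-6}$. In $E_6$, $E_7$ and $E_8$, there are always roots orthogonal to a given $A_2$ or $2A_2$. Hence a component containing one $A_2$ is $A_2$, $A_3$ or $D_4$, and a component containing both is $A_5$, $A_6$, $D_6$ or $D_7$. This leaves the ten diagrams. By Proposition~\ref{prop:diagrams}, each of them is the type of a face of $\DDD$.

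In the usual coordinates for $A_n$ and $D_n$, a subsystem $A_2$ occupies three coordinates, and orthogonal ones occupy disjoint triples. So $\Aut(R_F)$ is transitive on the subsets of $R_F$ isometric to $J$. The stabilizer of a basis of $A_2$ in the automorphism group of $A_2$, $A_3$, $D_4$ has order $12/6$, $48/24$, $1152/96$. The stabilizer of a basis of $2A_2$ in that of $A_5$, $A_6$, $D_6$, $D_7$ has order $4$, $4$, $8$, $16$. This gives the column $|N_K|$.

The character $\chi$ is nontrivial on $N_K$. Indeed, if $K$ is disconnected, some element of $N_K$ reverses just one component of $J$. If $K$ is connected, some involution interchanges the two components.

A stratum is an open face of a Conway chamber. By Proposition~\ref{prop:diagrams}, $\OG^+(L)$ is transitive on such faces of type $K$, and the stabilizer of $F$ maps onto $\Aut(R_F)=W(R_F)\rtimes\Aut(K)$ with kernel $P_K$. Therefore two strata of the same type are related by an element preserving $J$, that is, by an element of $\OG^+(S)$. An element of $\OG^+(S)$ that maps an ample point to an ample point lies in $\Gamma$. So $\Gamma$ is transitive on the cells of type $K$ and has the stated stabilizers. Since $\chi$ is nontrivial on these stabilizers, Lemma~\ref{lem:chi} gives the assertions on $\Aut(X)$.
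\end{proof}

\section{The automorphisms $\gamma_1$ and $\gamma_2$}\label{sec:gamma}

Let $e_1$ and $e_2$ be the edges of $\Delta$ at $\DDD$ that correspond to $b$ and $c$. Let $\hH_i$ and $H_i$ be the stabilizers of the unoriented edge $e_i$ in $\Gamma$ and in $\Aut(X)$. Let $s\in\hH_2$ be the reflection in $c$.

\begin{proposition}\label{prop:t}
There is an involution $t\in\hH_1$ that acts on $\Sigma$ as $\sigma$. It satisfies
$$
b^t=-b,\qquad v^t=v+\tfrac32(v,b)\,b\quad(v=b^\delta,b^\xi,c),\qquad c^{\eta t}=b+b^\eta,\qquad \chi(t)=-1 .
$$
It commutes with $\omega$, $\eps$ and $\theta$, and $t\kappa t=\kappa'$.
\end{proposition}

\begin{proof}
By (K5), $\hH_1$ contains $\hG_1$ with index $2$, and the elements outside $\hG_1$ send $b$ to $-b$ and $h$ to $h+3b$. The set $\Sigma$ consists of all the roots $r\in S$ with $(r,b)=0$ and $(r,h)=1$. So $\hH_1$ acts on $\Sigma$.

The Gewirtz graph has eigenvalues $10,2,-4$ with multiplicities $1,35,20$, and its automorphism group has order $80640$; see~\cite{BrH}. Hence the Gram matrix of $\Sigma$ has rank $21$, and $\Sigma$ spans $b^\perp$ over $\Q$. The reflection in $b$ does not preserve $S$: it sends a line $\ell\notin\Sigma$ to $\ell+\frac32b$, whose product with $\ell$ is not an integer. So $\hH_1$ acts faithfully on $\Sigma$. As $|\hH_1|=80640$, we get $\hH_1\cong\Aut(\Sigma)$.

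Let $t$ correspond to $\sigma$. Lemma~\ref{lem:sigma} gives the last sentence of the proposition. It also gives $t\notin\hG_1$, so that $b^t=-b$. In each of the formulas for $v^t$ and $c^{\eta t}$, the two sides have the same products with $b$ and with all lines of $\Sigma$, by Lemma~\ref{lem:products}. Hence they are equal. Finally, the classes of $b$ and $b^\delta$ form a basis of $S^\vee/S$, and $t$ negates the first and fixes the second.
\end{proof}

We define
$$
\gamma_1:=t\theta=\theta t,\qquad \gamma_2:=s\iota=\iota s .
$$
By Lemma~\ref{lem:chi}, these are involutions in $\Aut(X)$. Explicitly, $\gamma_1$ negates $b$ and permutes the lines of $\Sigma$ by $\sigma\theta$, and $\gamma_2$ sends $x$ to $x^\iota+3(x,c)c$. Since $\gamma_i$ reverses $e_i$, we have $H_i=G_i\rtimes\gen{\gamma_i}$ and $\gamma_i\in Gg_iG$. Note that $H_2\cong\mathfrak S_7$.

\begin{proposition}\label{prop:amalgam}
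The multiplication table of $G$ and the relations \eqref{eq:R1}, \eqref{eq:R2} give a presentation of $\Phi:=H_1*_{G_1}G*_{G_2}H_2$.
\end{proposition}

\begin{proof}
The relations hold in $\Phi$, by Proposition~\ref{prop:t} and because $s$ commutes with $\hG_2$. It remains to see that \eqref{eq:R1} determines the action of $\gamma_1$ on a set of generators of $G_1$. The elements $\kappa$, $\omega$, $\omega\kappa$ have orders $2$, $3$, $5$, so $\gen{\omega,\kappa}\cong\mathfrak A_5$. This group is doubly transitive on the coordinates, and hence $\gen{\omega,\kappa,\eps}=2^4\rtimes\mathfrak A_5$. The latter has index $21$ in $G_1\cong\PSL_3(\F_4)$, so it is maximal. It preserves $V$, whereas $\theta\eps\theta$ sends $[23]$ to $456_4$. Thus $G_1=\gen{\omega,\kappa,\eps,\theta\eps\theta}$, and \eqref{eq:R1} gives the conjugates of all four generators by $\gamma_1$.
\end{proof}

We now choose one $2$-cell of each type at the vertex $\DDD$. In each row below, $Z$ is the cell dual to the face of $\DDD$ cut out by the two walls.
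\begin{equation}\label{eq:polygons}
\begin{array}{c|c|c|c|c}
\text{walls}&\text{type of }Z&m&\rho,\ \rho'&n\\ \hline
b,\ b^\delta&2A_3&4&t,\ \delta&4\\
b,\ b^\xi&D_4+A_2&6&t,\ \xi&6\\
b,\ c&D_6&8&t,\ s&4\\
b,\ b^\eta&A_6&6&\eta,\ t\eta s\eta t&2
\end{array}
\end{equation}
To verify the types, note that $-(\alpha_j^\vee,\alpha_l^\vee)$ is $2/3$, $1/3$ or $0$ according as the two nodes are equal, adjacent, or in different components. So Lemmas~\ref{lem:walls} and~\ref{lem:products}(3) show the following. In the second and third rows, the two Leech roots are orthogonal and are joined to a common node of $J$. In the first and fourth rows, they are joined to different components of $J$, and their product is $0$ and $1$ respectively. This gives the four diagrams. Restricting the roots of these diagrams to $J^\perp$ gives $2$, $3$, $4$ and $3$ distinct hyperplanes. Hence $Z$ is a polygon with $m$ sides.

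\begin{proposition}\label{prop:relations}
In each row of \eqref{eq:polygons}, the involutions $\rho$ and $\rho'$ preserve $Z$ and act on its boundary as reflections, about points $m/2n$ edges apart. Moreover $(\rho\rho')^n=1$ in $\Gamma$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the plane spanned by the two vectors in the first column. In its own row, each of $\delta,\xi,\eta$ preserves $\DDD$ and interchanges the two vectors. So it acts on $Z$ as the reflection about the vertex $\DDD$. In the first three rows, $t$ preserves the facet $\DDD\cap b^\perp$, and it preserves $\Pi$ by Proposition~\ref{prop:t}. So it acts on $Z$ as the reflection about the midpoint of $e_1$. In the third row, $s$ fixes $\Pi^\perp$ pointwise, and acts as the reflection about the midpoint of $e_2$.

In the fourth row, $\rho'$ is the reflection in $c^{\eta t}=b+b^\eta\in\Pi$. This vector defines a wall of the chamber $\DDD^{\eta t}=\DDD^t$. Hence $e_2^{\eta t}$ is the side of $Z$ that follows $e_1$, and $\rho'$ acts as the reflection about its midpoint. This proves the first assertion. It follows that $(\rho\rho')^n$ fixes the vertex $\DDD$, and so lies in $\hG$.

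Both $\delta$ and $t\delta t$ act on each of the ten quadruples $\{B_j\}$, $B\in\BBB$, through the normal Klein four-subgroup of $\mathfrak S_4$. So $(t\delta)^4$ fixes these $40$ points. It is then scalar on each of ten overlapping coordinate subspaces, and hence trivial.

By \eqref{eq:sigma}, $t\xi$ permutes $V$ with the cycles
$$
([13]\,[24]\,[34])\ ([14]\,[56]\,[23])\ ([15]\,[45]\,[46])\ ([25]\,[36]\,[35]).
$$
So the similitude $(t\xi)^6$ fixes the $16$ points of $V$. These are pairwise non-orthogonal and span $\F_3^6$, and hence $(t\xi)^6=1$.

The reflections $s$ and $tst$ commute, because $c$ is orthogonal to $c^t=c+b$. Hence $(ts)^4=1$. Finally, $\eta$ fixes $b+b^\eta$, and so it commutes with the reflection in this vector.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal T$ be the universal covering tree of the $1$-skeleton of $\Delta$, and let $\pi$ be its group of deck transformations. Let $\widehat\Phi$ be the group of pairs consisting of an element of $\Gamma$ and a lift of it to $\mathcal T$. Then $\widehat\Phi/\pi=\Gamma$. Fix a vertex of $\mathcal T$ over $\DDD$, and lift $e_1,e_2$ to edges at this vertex. We identify $\hG$, $\hH_1$, $\hH_2$ with the stabilizers in $\widehat\Phi$ of this vertex and of these edges.

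The group $\Aut(X)$ is transitive on the vertices of $\Delta$. The edges at $\DDD$ form two $G$-orbits, which have different types. So the preimage of $\Aut(X)$ in $\widehat\Phi$ acts on the barycentric subdivision of $\mathcal T$ with a fundamental domain made of two half-edges, one from $e_1$ and one from $e_2$. By Bass--Serre theory~\cite[Chapter I, Section 4]{Ser}, this preimage is $\Phi$. Hence $\Aut(X)=\Phi/\pi$.

Since $\Delta$ is simply connected, $\pi$ is generated by the conjugates of the boundary loops of the $2$-cells. By Proposition~\ref{prop:cells}, $\pi$ is the normal closure in $\Phi$ of any four such elements, one for each type of $2$-cell.

Take a row of \eqref{eq:polygons}, and let $\mathcal L\subset\mathcal T$ be the line through the base vertex that covers $\partial Z$. Read $\rho$ and $\rho'$ as words in $\widehat\Phi$. By Proposition~\ref{prop:relations} and its proof, they fix points of $\mathcal L$ at distance $m/2n$ from each other, and act on $\mathcal L$ as the reflections about these points. So $(\rho\rho')^n$ translates $\mathcal L$ by $m$ edges. It lies in $\pi$, which acts freely on $\mathcal T$. Therefore it is the boundary loop of $Z$, up to orientation. The word in the last row is conjugate to $(s\eta t\eta t\eta)^2$, which is thus a boundary loop of a cell of the same type. We conclude that $\pi$ is the normal closure in $\Phi$ of
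$$
(t\delta)^4,\qquad (t\xi)^6,\qquad (ts)^4,\qquad (s\eta t\eta t\eta)^2 .
$$
Substituting $t=\gamma_1\theta=\theta\gamma_1$ and $s=\gamma_2\iota=\iota\gamma_2$ gives the four words in \eqref{eq:R3}. Proposition~\ref{prop:amalgam} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) Let $C_j$ be the group of cellular $j$-chains of $\Delta$ over $\F_2$. As $\Delta$ is acyclic, we have $H_1(\pi,\F_2)\cong C_2/\partial C_3$. Counting the $2$-cells of each of the four types gives an $\Aut(X)$-invariant surjection $C_2\to\F_2^4$. The faces of a $3$-dimensional zonotope come in opposite pairs. The strata of two opposite faces have the same linear span, and hence the same type. So the surjection vanishes on $\partial C_3$. We obtain a surjective homomorphism $\pi\to\F_2^4$ that is invariant under conjugation by $\Phi$, and (1) follows.

(2) If we set the elements of $G$ equal to $1$ in Theorem~\ref{thm:main}, the relations reduce to $\gamma_1^2=\gamma_2^2=(\gamma_1\gamma_2)^4=1$.

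(3) The commutator subgroup of $G$ is $\PSU_4(\F_9)$, with quotient $\Z/4\Z$. Since $G_1$ and $G_2$ are perfect, $\Phi^{\rm ab}=\Z/4\Z\times(\Z/2\Z)^2$. We check that the words \eqref{eq:R3} vanish in this group. The first and third are fourth powers. The second vanishes because $\xi\in G_2$ and $\theta\xi\theta$ lie in $\PSU_4(\F_9)$. The fourth has the same class as $(\iota\eta)^2$. This class is trivial, because $\iota\eta$ has multiplier $1$ and so lies in the subgroup of index $2$ of $G$. Hence $\Aut(X)^{\rm ab}=\Phi^{\rm ab}$, and at least three generators are needed.

Choose $z\in H_2\cong\mathfrak S_7$ of order $10$. Then $z\notin G_2$ and $1\ne z^2\in G$. By~\cite[Theorem 1]{BGH}, if all proper quotients of a finite group are cyclic, then every nontrivial element belongs to a generating pair. This applies to $G$, so $G=\gen{z^2,\tau}$ for some $\tau$. Then $z$, $\tau$ and $\gamma_1$ generate $\Aut(X)$.
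\end{proof}

\section{Finite subgroups of $\Aut(X)$}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $F$ be a stratum of type $K$, and let $H$ be its stabilizer in $\Aut(X)$. Let $w_J$ be the longest element of $W(T)$. The element $-w_J$ of $N_K$ has $\chi=1$. So $H$ contains an element that acts as $-1$ on the normal space of $F$.

Every finite subgroup of $\Aut(X)$ fixes an ample class, and so lies in the stabilizer of a stratum. For $K=2A_2$ the group $H$ is maximal, since it has the largest order in Table~\ref{table:cells}. Suppose that $K\ne2A_2$. We claim that every point of $\AAA$ fixed by $H$ lies in $F$.

Such a point lies in the linear span of $F$, by the first paragraph. Suppose that it is outside $F$, and join it by a segment to a fixed point of $H$ in $F$. The segment meets a stratum $F'\ne F$ in the closure of $F$, and $H$ preserves $F'$. In a Conway chamber containing $F$, the two strata are defined by diagrams $K\subsetneq K'$. The subgroup $P_K\subset H$ preserves $K'$ and fixes every node of $K$. For the diagrams of Table~\ref{table:cells} with $K\neq 2A_2$, at most two symmetries of $K'$ fix every node of $K$. Hence $|P_K|\le2|P_{K'}|$. But the table gives $|P_K|\ge3|P_{K'}|$ whenever $K\subsetneq K'$. This proves the claim.

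It follows that $H$ is a maximal finite subgroup and that it determines $F$. By Proposition~\ref{prop:cells}, there are exactly ten conjugacy classes of maximal finite subgroups, with the orders in the last column of Table~\ref{table:cells}.

The group $\Aut(X)\subset\mathrm{GL}_{22}(\Z)$ is virtually torsion-free. Its virtual cohomological dimension is at most $\dim\Delta=4$. On the other hand, $X$ is the Kummer surface of $E\times E$ for a supersingular elliptic curve $E$; see~\cite{O1}. The maps $(x,y)\mapsto(x,y+\varphi(x))$ with $\varphi\in\operatorname{End}(E)$ give a subgroup $\Z^4\subset\Aut(X)$. So the dimension is $4$.

The orbifold Euler characteristic is the sum of $(-1)^{\dim}/|H|$ over the ten orbits. Multiplied by $|G|$, this sum is
$$
1-(324+2592)+(3402+5670+54432+38880)-(22680+136080)+5670=-53621 .
$$

The rational homology of $\Aut(X)$ is computed by a chain complex with one generator for each orbit of cells whose stabilizer preserves the orientation. The element $-w_J$ excludes the cells of odd dimension. If $K$ has a component $D_4$, the interchange of its two end nodes outside $J$ has $\chi=1$ and acts on the cell as a reflection. This excludes $D_4+A_2$ and $2D_4$. For $2A_3$, $D_6$ and $A_6$, the reflections $\rho,\rho'$ of \eqref{eq:polygons} generate a group of $2n=|N_K|$ symmetries of the polygon, and both have $\chi=-1$. So $H$ acts by rotations. Thus the chain complex has one generator in degree $0$, three in degree $2$, and no others.
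\end{proof}

\section{Other characteristics}\label{sec:p}

We construct homomorphisms to $\Z/2\Z$ by counting crossings of hyperplanes, in the spirit of Millson~\cite{Mi}, and evaluate them by theta series.

Let $\mathcal M$ be the group of modular forms $\sum a_nq^n$ of weight $2$ on $\Gamma_0(p)$ with $a_0\in\frac12\Z$ and $a_n\in\Z$ for $n\ge1$. It is free of rank $g(p)+1$. Emerton~\cite{Em} proved that $\mathcal M$ is generated over $\Z$ by the series
$$
\vartheta_{E,E'}:=\frac12\sum_{\varphi\in\operatorname{Hom}(E,E')}q^{\deg\varphi},
$$
where $E$ and $E'$ run through the supersingular elliptic curves over $\overline\F_p$.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $S_p$ be the N\'eron--Severi lattice of $X_p$. For $n\ge1$, let $\mathcal F_n$ be the family of hyperplanes $v^\perp$ with $v\in S_p^\vee$ and $v^2=-2n/p$. It is locally finite in the positive cone and invariant under $\OG^+(S_p)$. Take a point $x$ of the positive cone on none of these hyperplanes. Let $\psi_n(f)\in\Z/2\Z$ be the parity of the number of members of $\mathcal F_n$ that separate $x$ from $x^f$. Parities of separation add along a sequence of points. So $\psi_n$ does not depend on $x$, and it is a homomorphism on $\OG^+(S_p)$.

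Suppose that $f$ is an involution, and choose $x$ close to a general fixed point of $f$. We see that $\psi_n(f)$ is the parity of the number of members of $\mathcal F_n$ that contain the fixed space of $f$. Since $p$ is odd, every root of $S_p$ is primitive in $S_p^\vee$. Hence $\psi_n$ is $1$ on all reflections in roots if $n/p$ is the square of an integer, and is $0$ on all of them otherwise. In the first case, we add the determinant character to $\psi_n$. After this change every $\psi_n$ vanishes on $W(S_p)$, and its values on elements of determinant $1$ are unchanged.

The lattice $\Lambda:=\operatorname{Hom}(E,E')$, with $\varphi^2=2\deg\varphi$, is even of rank $4$ and has discriminant group $(\Z/p\Z)^2$. Let $M$ be $\Lambda^\vee$ with the form multiplied by $-p$. Then $M$ is even and negative-definite, $M^\vee=\frac1p\Lambda$, and $M^\vee/M\cong(\Z/p\Z)^2$. The vector $\varphi/p\in M^\vee$ has square $-2\deg\varphi/p$. By the uniqueness of $S_p$~\cite[Section 1]{RS}, we can write $S_p=L'\oplus M$ with $L'$ even unimodular of signature $(1,17)$.

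Let $f$ act as $1$ on $L'$ and as $-1$ on $M$. It has determinant $1$, and a hyperplane $v^\perp$ with $v\in S_p^\vee$ contains its fixed space exactly when $v\in M^\vee$. So $\psi_n(f)$ is the $n$th coefficient of $\vartheta_{E,E'}$ modulo $2$.

Multiply $f$ by an element of $W(S_p)$ to obtain an isometry $f'$ that preserves the ample cone. It acts as $-1$ on $S_p^\vee/S_p$, and so it preserves the kernel of $S_p\otimes k\to H^2_{\rm dR}(X_p)$. For $p\ge5$, Ogus's Torelli theorem~\cite{O2} says that an isometry with these two properties is induced by an automorphism. We have $\psi_n(f')=\psi_n(f)$ for all $n$.

By Emerton's theorem, the image of $(\psi_n)_{n\ge1}$ on $\Aut(X_p)$ therefore contains the image of the map
$$
\mathcal M/2\mathcal M\to\prod_{n\ge1}\Z/2\Z,\qquad \sum a_nq^n\mapsto(a_n\bmod2)_{n\ge1}.
$$
A form with $a_0\in\Z$ and all other coefficients even lies in $2\mathcal M$. So the kernel of this map has order at most $2$, and its image has dimension at least $g(p)$. This proves the first assertion.

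The group $\Aut(X_p)$ acts faithfully on $S_p$~\cite[Section 8]{RS}. Its finite subgroups therefore embed in $\mathrm{GL}_{22}(\Z)$, and their orders are bounded independently of $p$. The second assertion follows.
\end{proof}

\end{document}
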